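# Secant varieties and the stratification of almost complex structures on ruled surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** McDuff showed that the strata of the space of almost complex structures on $S^2\times S^2$ have finite-dimensional normal links that do not depend on the symplectic class. For ruled surfaces of every genus we prove that the stratification is Verdier regular, and we identify all its links with links of secant varieties. We then show that the homotopy types of the tame strata and of the symplectomorphism group are constant in every chamber of the symplectic cone. Finally, we compare the stratification globally with that of Atiyah and Bott. In one chamber, the classifying space of the identity component of the symplectomorphism group turns out to be the moduli space of stable rank two bundles with fixed odd determinant.

## 1. Introduction

### Setting

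Let $\pi:X\to\Sigma$ be an oriented $S^2$-bundle over a closed oriented surface of genus $g$. We identify $H_2$ with $H^2$. Let $F$ be the fibre class, and define $B\in H_2(X;\mathbb Q)$ by $B\cdot F=1$ and $B^2=0$. A section of square $-n$ has class $S_n=B-\frac n2F$. Here $n$ is even for the trivial bundle and odd for the twisted one.

Call a smooth almost complex structure $J$, inducing the given orientation, *ruled* if $X$ has a smooth fibration $\pi_J$ by $J$-holomorphic spheres of class $F$. Let $\mathcal A$ be the space of ruled structures. By positivity of intersections, $J\in\mathcal A$ has at most one holomorphic section of negative square. Write $-n(J)$ for its square, and put $n(J)=0$ if there is none. For $\mathcal M\subset\mathcal A$, the symbols $\mathcal M_n$, $\mathcal M_{<n}$, and so on denote the subsets defined by the corresponding condition on $n(J)$.

Up to scaling and diffeomorphism, every symplectic form on $X$ is a standard Kähler form $\omega_\mu$ of class $B+\mu F$ [LM]. Here $\mu>0$. For $g=0$ we take $\mu\ge1$ in the trivial case and $\mu>\frac12$ in the twisted case. Let
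$$\mathcal I_\mu\subset\mathcal J_\mu\subset\mathcal T_\mu$$
be the spaces of compatible integrable, compatible, and tame structures for $\omega_\mu$. It is known that $\mathcal T_\mu\subset\mathcal A$ [AM, M2, Z]. Put $G_\mu=\operatorname{Symp}(X,\omega_\mu)\cap\operatorname{Diff}_0(X)$.

### Previous results

* For $S^2\times S^2$, the strata are submanifolds (Abreu [A], McDuff [M1]). The main theorem of [M1] says that they have conical neighbourhoods whose links are finite-dimensional stratified spaces independent of $\mu$. McDuff computes the links of adjacent strata and one further link, and remarks that her theorem persists for $g>0$. For $g=0$, Kronheimer [K] found an algebraic transverse slice; see also [AGK].
* For $\Sigma\times S^2$, the homotopy type of $G_\mu$ is constant on $(\ell,\ell+1]$ when $g=0$ [M2]. McDuff conjectured the same in every genus, possibly with a lower bound on $\ell$. Buse [Bu] proved it for $\ell\ge\lfloor g/2\rfloor$. The inflation lemma used in these papers was completed in [CPP]. McDuff also conjectured that $G_\mu$ is always connected, and proved this for $\mu>\lfloor g/2\rfloor$.
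* For $g=0$, Abreu, Granja and Kitchloo [AGK] proved that $\mathcal I_\mu$ is weakly contractible and determined the homotopy type of $BG_\mu$.

### New results

Fix any complex structure on $\Sigma$ and any holomorphic line bundle $L$ of degree $-n<0$. Let $H=H^1(\Sigma,L)\cong\mathbb C^{n+g-1}$. For $0\le 2d<n$ put
$$V_d=\bigcup_{\mathfrak d\in\operatorname{Sym}^d\Sigma}\ker\big(H^1(L)\to H^1(L(\mathfrak d))\big),\qquad V_{-1}=\emptyset .$$
This is the cone over the variety of $d$-secant spaces of $\Sigma\to\mathbb P(H)$.

**Theorem A (normal form).** Let $g\ge0$ and $n\ge1$, and let $\mathcal M$ be $\mathcal A$, $\mathcal T_\mu$ or $\mathcal J_\mu$.

1. On every finite-dimensional smooth family transverse to the strata, the induced stratification satisfies Verdier's condition (w).
2. Every $J\in\mathcal M_n$ has a neighbourhood $U\subset\mathcal M$ with a homeomorphism $U\cong U_n\times H$. It takes $J'\in U_n$ to $(J',0)$, and it takes
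$$U_{n-2d}\quad\text{onto}\quad U_n\times(V_d\setminus V_{d-1})\qquad(0\le2d<n).$$
The germ of every normal slice to $\mathcal M_n$ is stratified homeomorphic to that of $(H,V_\bullet)$.

Thus the link of $\mathcal M_n$ in $\mathcal M_{\ge n-2d}$ is the unit sphere of $V_d$.

To make this concrete, note that $L$ has no nonzero meromorphic section with fewer than $n$ poles. So $V_d$ is exactly the set of principal parts of total order at most $d$. For $d=1$ the link is the circle bundle over $\Sigma$ of Euler number $2-2g-n$. For $S^2\times S^2$, McDuff's link $\mathcal L_{m,k}$ can be taken to be the space of complex $m\times m$ Hankel matrices of norm one and corank at least $k$.

For $g=0$ this model can also be obtained by combining [M1] and [K], and the new point is the regularity. The proof below covers all genera and uses no gluing.

The next theorem makes the independence of $\mu$ global. Let $\nu(\mu)$ be the least integer $\ge2\mu$ that is even for the trivial bundle and odd for the twisted one.

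**Theorem B (stability in all chambers).**

1. For $J\in\mathcal A$, the class $B+\mu F$ contains a symplectic form taming $J$ if and only if $\mu>n(J)/2$.
2. The weak homotopy types of $BG_\mu$ and of all strata of $\mathcal T_\mu$ depend only on $X$ and $\nu(\mu)$.
3. For $X=\Sigma\times S^2$ with $g\ge1$, the group $G_\mu$ is connected for every $\mu>0$.

This removes the bounds involving $\lfloor g/2\rfloor$ in [Bu] and [M2]. The tamed-to-compatible theorem of [O] shows that the taming and compatible cones agree when $b^+=1$. Part (1) computes this cone for every ruled $J$. We do not use [O].

Write $X=\mathbb P(E)$ for a smooth complex rank two bundle $E$. Let $\mathcal C$ be the affine space of holomorphic structures on $E$ with fixed determinant, and let $\mathcal G=\Gamma(SL(E))/\{\pm1\}$. Then $\mathcal C\subset\mathcal A$, and $\mathcal C_{<2\mu}$ consists of the bundles whose line subbundles $\Lambda$ all satisfy $2\deg\Lambda-\deg E<2\mu$. We write $/\!/$ for homotopy quotients.

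**Theorem C (global model).**

1. If $g\ge1$ and $(g,\nu(\mu))\ne(1,1)$, then $\mathcal I_\mu$ is weakly contractible.
2. If $g\ge2$, then for every $\mu>0$ there is a weak equivalence
$$B\operatorname{Symp}_0(X,\omega_\mu)\simeq\mathcal C_{<2\mu}/\!/\mathcal G .$$
3. In particular, let $g\ge2$, let $X$ be twisted, and let $\mu\le\frac12$. Then $B\operatorname{Symp}_0(X,\omega_\mu)$ is weakly equivalent to the moduli space of stable rank two bundles on $\Sigma$ with fixed determinant of odd degree.

Together with [AGK], part (1) covers every symplectic $S^2$-bundle over a surface except the twisted bundle over the torus with $\mu\le\frac12$. We make no claim about $\mathcal I_\mu$ in that chamber.

## 2. Preliminaries

We use the standard theory of pseudoholomorphic curves [MS, HLS].

Fibres are automatically regular. Hence $\mathcal A$ is open among all almost complex structures, and the fibration depends continuously on $J$. If $\beta$ is a positive area form on the base, then $\pi_J^*\beta$ is nonnegative on $J$-complex lines and positive on the nonvertical ones. Adding a large multiple of it to a closed form that is positive on the fibres shows that each $J\in\mathcal A$ is tamed by a symplectic form (Thurston's argument). The canonical class is $K=-2B+(2g-2)F$.

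**Lemma 2.1.** Let $J\in\mathcal A_n$ with $n\ge0$. Every irreducible $J$-curve $Z$, other than the negative section, satisfies $Z\cdot F\ge0$ and $Z\cdot S_n\ge0$.

*Proof.* Positivity of intersections gives everything except $Z\cdot S_0\ge0$ when $n=0$. Write $Z=aB+bF$; we need $b\ge0$. If $a=0$, then $Z$ is a fibre. If $a=1$, it is a section, so $2b=Z^2\ge0$. If $a\ge2$, let $h$ be the genus of its normalization. Kneser's degree inequality (trivial for $g=0$) and adjunction give
$$a(2g-2)\le2h-2\le2b(a-1)+a(2g-2).\qquad\square$$

**Compactness.** Suppose that $J_i\in\mathcal A_k$, with $k\ge1$, converge to $J\in\mathcal A$. A Gromov limit of their negative sections has exactly one nonvertical component. This is a section of square at most $-k$. Hence $\mathcal A_{\ge k}$ is closed. (The squares of sections are locally bounded below, since their areas are positive.)

That component has genus $g$, so the rest of the limit consists of trees of spheres in fibres. After passing to a subsequence, the sections therefore have holomorphic parametrizations $v_i:(\Sigma,j_i)\to X$ with the following properties:

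* $j_i\to j$ smoothly;
* $v_i\to v$ in $C^\infty_{\rm loc}$ outside a finite set $P$, where $v$ parametrizes the negative section of $J$;
* $\pi_Jv_i\to\pi_Jv$ uniformly.

If $J\in\mathcal A_k$, we can take $P=\emptyset$.

**Lemma 2.2.** The space $\mathcal A^\pi$ of ruled structures with fibration $\pi$ is contractible. So is the subspace for which a given smooth section is holomorphic.

*Proof.* Choose a horizontal distribution, tangent to the section if one is given. In the resulting splitting, $J=\left(\begin{smallmatrix}j_1&0\\b&j_2\end{smallmatrix}\right)$ with $bj_1+j_2b=0$. The section is holomorphic exactly when $b$ vanishes along it. Scale $b$ to zero, and then contract the spaces of positive complex structures $j_1$ and $j_2$. $\square$

**The strata and their conormal spaces.** We recall the description from [A, M1, M2]. Let $J\in\mathcal A_n$, $n\ge1$, have negative section $C$ with normal bundle $N_C$. A tangent vector $Y$ at $J$ is a $J$-antilinear endomorphism of $TX$. It has a normal component $Y^\perp:TC\to N_C$.

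Up to a constant factor, $\xi\mapsto(\mathcal L_\xi J)^\perp$ is a real Cauchy–Riemann operator on $N_C$. Since $\deg N_C=-n<0$, it is injective, with cokernel of real dimension $2(n+g-1)$. Lyapunov–Schmidt reduction and the compactness statement exhibit $\mathcal A_n$ locally as the zero set of a smooth submersion to this cokernel. Thus $\mathcal A_n$ has codimension $2(n+g-1)$, and
$$T_J\mathcal A_n=\{\mathcal L_\xi J+Z:\ Z^\perp=0\}.\tag{1}$$
The space $\mathcal J_\mu$ is transverse to $\mathcal A_n$, since its tangent vectors realize every normal component.

Let $v$ parametrize $C$, let $s+it$ be a local conformal coordinate, and put $K_J=\Lambda^{2,0}_J$. For $\theta\in\Gamma(v^*K_J)$ and any endomorphism $Y$ of $TX$, define
$$\ell_\theta(Y)=\operatorname{Re}\int_\Sigma\theta\big(v_s,\tfrac12(Y+JYJ)v_s\big)\,ds\,dt .$$
The integrand is independent of the coordinate. Call $\theta$ *conormal* if $\ell_\theta(\mathcal L_\xi J)=0$ for all $\xi$. By elliptic duality, $\theta\mapsto\ell_\theta$ identifies the conormal sections with the annihilator of $T_J\mathcal A_n$.

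Choose a connection with $\nabla J=0$, and write $\bar\nabla=\nabla_s+i\nabla_t$ on bundles pulled back by $v$. Conormal sections satisfy
$$|\bar\nabla\theta|\le c\,|dv|\,|\theta|,\tag{2}$$
where $c$ depends only on bounds for the torsion. Indeed, up to torsion terms,
$$(\mathcal L_\xi J)v_s=i\bar\nabla\xi+O(|dv||\xi|),\qquad \bar\nabla v_s=O(|dv|^2).$$
Integration by parts turns $\ell_\theta(\mathcal L_\xi J)=0$ into
$$\operatorname{Re}\int\big(-i(\bar\nabla\theta)(v_s,\xi)+R(\xi)\big)\,ds\,dt=0,$$
where $R$ has order zero and $|R|\le c|\theta||dv|^2$. Since $\xi$ is arbitrary along the embedding $v$, (2) follows.

## 3. The main estimate

**Proposition 3.1.** Let $1\le k<n$, and let $J_i\in\mathcal A_k$ converge to $J\in\mathcal A_n$. Let $\theta_i$ be conormal at $J_i$, with $\sup|\theta_i|=1$.

(a) Along a subsequence there is a nonzero conormal $\theta$ at $J$ such that $\ell_{\theta_i}(Y_i)\to\ell_\theta(Y)$ whenever $Y_i\to Y$ uniformly.

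(b) Let $J_i'\in\mathcal A_n$ converge to $J$, and let $Y_i\in T_{J_i'}\mathcal A_n$ converge smoothly. Then, along a subsequence,
$$|\ell_{\theta_i}(Y_i)|\le c\,\|J_i-J_i'\|_{C^1}.$$

The proof rests on a similarity principle that is uniform under bubbling. Let $D_r\subset\mathbb C$ be the closed disc of radius $r$, and let $D=D_1$.

**Lemma 3.2.** Let $v:D_2\to X$ be $J$-holomorphic with bounded energy, where $J$ lies in a compact set of structures tamed by one form. Suppose that $f\in C^\infty(D,\mathbb C)$ and $\delta\ge0$ satisfy $|\bar\partial f|\le c_0|dv|(|f|+\delta)$. There is a constant $c$, depending only on these bounds, such that:

(i) $\sup_D|f|+\|df\|_{L^2(D_{1/2})}\le c(\sup_{\partial D}|f|+\delta)$;

(ii) on any circle in $D$ where $|f|>c\delta$, the winding number of $f$ is nonnegative.

*Proof.* We first claim that
$$\sup_{\zeta_0\in D}\int_D\frac{|dv|}{|\zeta-\zeta_0|}\le c.\tag{3}$$
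Only the unit disc about $\zeta_0$ matters. In cylindrical coordinates about $\zeta_0$, its contribution is at most the $L^1$ norm of $dv$ on a half cylinder.

There is $\hbar>0$ such that a holomorphic cylinder $[a,b]\times S^1$ of energy less than $\hbar$ has energy at most $ce^{-T}$ on $[a+T,b-T]\times S^1$ [MS, Lemma 4.7.3]. Cut the half cylinder into a bounded number of pieces of energy less than $\hbar$. On each piece, apply Cauchy–Schwarz on unit subcylinders and sum the resulting geometric series. This proves (3).

Let $T$ be the Cauchy transform on $D$. If $|a|\le|dv|$, then $Ta$ is bounded in $L^\infty$ by (3), and in $W^{1,2}$ by the energy bound. Write $\bar\partial f=af+b$ with $|a|\le c_0|dv|$ and $|b|\le c_0\delta|dv|$. Put $\varphi=Ta$ and $r=T(e^{-\varphi}b)$. Then
$$f=e^\varphi(f_0+r)$$
with $f_0$ holomorphic. In $L^\infty\cap W^{1,2}$ we have $\|\varphi\|\le c$ and $\|r\|\le c\delta$. The maximum principle and Cauchy estimates for $f_0$ give (i). The argument principle gives (ii). $\square$

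*Proof of Proposition 3.1.* For (a), set $J_i'=J$. In both cases put $\delta_i=\|J_i-J_i'\|_{C^1}>0$. Constants below are independent of $i$, and we pass to subsequences freely.

Take $v_i\to v$ and $P$ as in §2. Adjust $v_i$ by diffeomorphisms tending to the identity so that $j_i=j$ on disjoint small coordinate discs $D_2$ centred at the points of $P$. Let $\Sigma^\circ$ be the complement of the interiors of the corresponding discs $D$. Fix a symplectic form $\omega$ with $\omega(F)=1$ that tames all structures near $J$.

**Step 1: a defining section.** Let $C$ and $C_i'$ be the negative sections of $J$ and $J_i'$, so that $C_i'\to C$ smoothly. Let $M$ be a Hermitian line bundle with connection and with $c_1(M)=S_n$.

Using tubular neighbourhoods, choose smoothly convergent sections $\sigma_i\to\sigma$ of $M$ that vanish exactly, and transversally, on $C_i'$ and $C$. Choose them so that $\nabla\sigma_i$ is $J_i'$-linear along $C_i'$. The $J_i$-antilinear part of $\nabla\sigma_i$ is then $O(|\sigma_i|+\delta_i)$. Hence $y_i=\sigma_i\circ v_i$ satisfies
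$$|\bar\nabla y_i|\le c|dv_i|(|y_i|+\delta_i).\tag{4}$$

**Step 2: a frame near each bubble point.** Fix $p\in P$. For large $i$, the image $v_i(D_2)$ lies in a fixed set $\pi_J^{-1}(\text{closed disc})$. Since $M\cdot F=1$ and $K\cdot F=-2$, over this set $M$ has a unitary connection with Chern form $\omega$, and there are convergent unitary isomorphisms $K_{J_i}\cong M^{-2}$. Changing connections alters covariant derivatives along $v_i$ by multiplication by $O(|dv_i|)$, so (2) and (4) are preserved.

Choose a holomorphic frame $\epsilon_i$ of $v_i^*M$ over $D$ with $|\epsilon_i|=1$ on $\partial D$. Then $\psi_i=\log|\epsilon_i|$ solves
$$-\Delta\psi_i\,ds\wedge dt=2\pi v_i^*\omega\ge0,\qquad\psi_i|_{\partial D}=0.$$
Thus $\psi_i\ge0$. By Green's formula, $\psi_i$ is uniformly bounded on compact subsets of $D\setminus\{p\}$. Moreover,
$$\int_De^{-2\psi_i}|d\psi_i|^2=\frac12\int_D(1-e^{-2\psi_i})(-\Delta\psi_i)\le c.\tag{5}$$

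Write $y_i=h_i\epsilon_i$ and $\theta_i=q_i\epsilon_i^{-2}$. Since $|\epsilon_i|\ge1$, Lemma 3.2 applies to $h_i$ with $\delta=\delta_i$. It applies to $q_i$ with $\delta=0$. With $m_i=\sup_{\Sigma^\circ}|y_i|$, we obtain
$$\sup_D|\theta_i|\le\sup_D|q_i|\le c\sup_{\partial D}|\theta_i|,\qquad \sup_D|h_i|+\|dh_i\|_{L^2(D_{1/2})}\le c(m_i+\delta_i).\tag{6}$$

**Step 3: $m_i\le c\delta_i$.** Suppose instead that $m_i/\delta_i\to\infty$. By (6), the sections $y_i/m_i$ are locally bounded on $\Sigma\setminus P$. By (4) and elliptic estimates, they converge there locally uniformly to a section $y\not\equiv0$ of $v^*M$ with $|\bar\nabla y|\le c|y|$. By the similarity principle, the zeros of $y$ are isolated and have positive index.

Around each $p\in P$ choose a circle in $D$ avoiding these zeros. On it $|h_i|\ge m_i/c\gg\delta_i$, so $h_i$ has nonnegative winding number by Lemma 3.2(ii). Outside these circles, $y_i$ has the same algebraic number of zeros as $y$ for large $i$. Hence $\deg v_i^*M\ge0$. But $\deg v_i^*M=S_n\cdot S_k=-(n+k)/2<0$, a contradiction.

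**Step 4: weighted estimates.** We now have
$$\sup_\Sigma|\theta_i||y_i|\le c\delta_i,\qquad\sup_\Sigma|\theta_i||y_i|^2\le c\delta_i^2,\qquad\big\||\theta_i|\,|\nabla y_i|\big\|_{L^2(\Sigma)}\le c\delta_i.\tag{7}$$
Outside the discs $D_{1/2}$, this follows from (4), elliptic estimates, and the bound $|y_i|\le c\delta_i$ outside the discs $D_{1/4}$. Inside, it follows from (5), (6) and
$$|\theta_i|\le ce^{-2\psi_i},\qquad|y_i|=|h_i|e^{\psi_i},\qquad|\nabla y_i|\le ce^{\psi_i}\big(|dh_i|+|h_i||d\psi_i|+|h_i||dv_i|\big).$$

**Step 5: proof of (a).** By (2), $\theta_i$ converges locally uniformly outside $P$ to a bounded section $\theta$. By (6), $\theta\ne0$.

Consider $\int_{D_\rho}|\theta_i||dv_i|^2$ for small fixed $\rho$. The part where $|y_i|\ge\rho$ tends to zero by (7). For large $i$, the remaining part is embedded by $v_i$ into a ball of radius $c\rho$ about $v(p)$. By monotonicity it contributes at most $c\rho^2$.

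Letting $i\to\infty$ and then $\rho\to0$ gives $\ell_{\theta_i}(Y_i)\to\ell_\theta(Y)$. Taking $Y_i=\mathcal L_\xi J_i$ shows that $\theta$ weakly solves the conormal equation. So it is smooth and conormal.

**Step 6: proof of (b).** By (1), $Y_i=\mathcal L_{\xi_i}J_i'+Z_i$, where $Z_i$ is $J_i'$-antilinear and preserves $TC_i'$. The normal operators of $C_i'$ converge to an injective elliptic operator, so $\xi_i$ and $Z_i$ can be chosen bounded in $C^\infty$. Since $\theta_i$ is conormal,
$$\ell_{\theta_i}(\mathcal L_{\xi_i}J_i')=\ell_{\theta_i}\big(\mathcal L_{\xi_i}(J_i'-J_i)\big)=O(\delta_i).$$

On the unit sphere bundle of $TX$, the functions $u\mapsto\operatorname{dist}(Z_iu,\operatorname{span}(u,J_i'u))$ are uniformly Lipschitz. They vanish on the unit tangent bundle of $C_i'$, which is cut out uniformly transversally by $(\sigma_i,\nabla_u\sigma_i)$. So they are at most $c(|\sigma_i|+|\nabla_u\sigma_i|)$. Replacing $J_i'$ by $J_i$ costs $O(\delta_i)$. Therefore
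$$|\ell_{\theta_i}(Z_i)|\le c\int_\Sigma|\theta_i|\big(|y_i||dv_i|^2+|\nabla y_i||dv_i|+\delta_i|dv_i|^2\big)\le c\delta_i$$
by (7) and the energy bound. $\square$

## 4. Proof of Theorem A

### An isotopy lemma

We need Verdier's isotopy theorem [V] with a Fréchet parameter. We include a proof, following his method of rugose vector fields.

Let $\mathbb E$ be a Fréchet space with metric $\sum_r2^{-r}\min(1,\|b-b'\|_r)$. Products carry the sum metric $d$. Smooth maps from open subsets of such spaces to normed spaces are locally Lipschitz for $d$.

Let $W\subset\mathbb E\times\mathbb R^N$ be an open neighbourhood of $0$, partitioned into strata $W_0,\dots,W_n$. Assume that each $W_{\ge k}$ is closed in $W$ and that $W_n=W\cap(\mathbb E\times0)$. We impose two conditions.

**(T)** Each $W_k$ is locally the zero set of a smooth map to a finite-dimensional space whose derivative in the $\mathbb R^N$ directions is onto.

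For $p=(z,w)\in W_k\times\mathbb E$, the set $Q(p)=\{x:(w,x)\in T_zW_k\}$ is then a nonempty affine subspace of $\mathbb R^N$, depending smoothly on $p$.

**(w)** Let $k<l$. Suppose that $p_i\in W_k\times\mathbb E$ and $q_i\in W_l\times\mathbb E$ converge to the same point of $W_l\times\mathbb E$, and that $a_i\in Q(q_i)$ is bounded. Then $\operatorname{dist}(a_i,Q(p_i))=O(d(p_i,q_i))$.

In finite dimensions this implies Verdier's condition: locally near a point of $W_l$, unit vectors of $T_{z'}W_l$ lie within $c|z-z'|$ of $T_zW_k$.

**Lemma 4.1.** Under these assumptions there is a homeomorphism $(b,x)\mapsto(b,h_b(x))$ from a product neighbourhood of $0$ onto an open neighbourhood of $0$ such that $h_b(0)=0$ and $(b,h_b(x))$ lies in the same stratum as $(0,x)$.

*Proof.* Write $\widehat W_k=W_k\times\mathbb E$. Call a map $\Xi$ to $\mathbb R^N$ *rugose* if, near each point of each stratum $\widehat W_l$ of its domain,
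$$|\Xi(p)-\Xi(q)|\le c\,d(p,q)$$
for all $q\in\widehat W_l$ and all $p$ in the domain. We construct a rugose $\Xi$ on $W\times\mathbb E$ with $\Xi(p)\in Q(p)$, starting from $\Xi=0$ on $\widehat W_n$.

Suppose that $\Xi$ is defined on $Z=\widehat W_{>k}$. Take a locally finite, locally Lipschitz partition of unity $\chi_\alpha$ on $\widehat W_k$, subordinate to balls with centres $p_\alpha$ and radii $d(p_\alpha,Z)/4$. Choose $q_\alpha\in Z$ with $d(p_\alpha,q_\alpha)\le2d(p_\alpha,Z)$. Then $d(p,q_\alpha)\le3d(p,Z)$ wherever $\chi_\alpha(p)\ne0$. With $\Pi_p$ the orthogonal projection onto $Q(p)$, put
$$\Xi(p)=\Pi_p\Big(\sum_\alpha\chi_\alpha(p)\,\Xi(q_\alpha)\Big).$$
This is locally Lipschitz on $\widehat W_k$. If $q\in\widehat W_l$ with $l>k$, then $d(q_\alpha,q)\le4d(p,q)$ whenever $\chi_\alpha(p)\neq0$. So, near any point of $\widehat W_l$, induction and (w) give
$$|\Xi(p)-\Xi(q)|\le\sum_\alpha\chi_\alpha(p)|\Xi(q_\alpha)-\Xi(q)|+\operatorname{dist}(\Xi(q),Q(p))\le c\,d(p,q).$$
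This completes the construction. In particular, $\Xi$ is continuous.

For fixed $b$, consider the ordinary differential equation $\dot x=\Xi((tb,x),b)$ in $\mathbb R^N$. By (T), each set $\{(t,x):(tb,x)\in W_k\}$ is a manifold. The corresponding vector field is tangent to it and locally Lipschitz on it. So through each point there is a local solution that stays in its stratum. By rugosity and Gronwall's inequality, every solution through that point agrees with it locally.

Solutions are therefore unique and preserve strata. Uniqueness and the continuity of $\Xi$ imply continuous dependence on $b$ and on the initial data.

Near the origin, rugosity gives $|\Xi((tb,x),b)|\le c|x|$. Thus solutions exist for $0\le t\le1$ when $b$ and $x(0)$ are small. Put $h_b(x(0))=x(1)$. The backward flow has an open domain and gives the continuous inverse. $\square$

### Verifying the hypotheses

Let $N=2(n+g-1)$. Let $\Phi:W\to\mathcal A$ be a smooth map that sends $W\cap(\mathbb E\times0)$ into $\mathcal A_n$, with $\partial_x\Phi(0)$ transverse to $\mathcal A_n$. Put $W_k=\Phi^{-1}(\mathcal A_k)$. After shrinking $W$, only $k\le n$ occurs and $W_n=W\cap(\mathbb E\times0)$. Both conditions are trivial for $k=0$.

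Suppose that (T) fails at points $z_i\to0$ of $W_k$, where $1\le k<n$. Then there are normalized conormals $\theta_i$ with $\ell_{\theta_i}\circ\partial_x\Phi(z_i)=0$. Proposition 3.1(a) gives a nonzero conormal annihilating the image of $\partial_x\Phi(0)$, a contradiction. So (T) holds after shrinking $W$ again.

For (w), it suffices to show that every sequence has a subsequence satisfying the bound. Write $p_i=(z_i,w_i)$ and $q_i=(z_i',w_i')$, and assume that $a_i$ converges. By linear algebra there are normalized conormals $\theta_i$ at $\Phi(z_i)$ with
$$\operatorname{dist}(a_i,Q(p_i))=\frac{|\ell_{\theta_i}(d\Phi_{z_i}(w_i,a_i))|}{\|\ell_{\theta_i}\circ\partial_x\Phi(z_i)\|}.$$
The denominator is bounded below, by Proposition 3.1(a) and transversality at the limit point. In the numerator, replace $d\Phi_{z_i}(w_i,a_i)$ by $d\Phi_{z_i'}(w_i',a_i)$. This costs $O(d(p_i,q_i))$, and the new vector is tangent to $\mathcal A_l$. Proposition 3.1(b) now gives (w).

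Taking $\mathbb E$ finite-dimensional proves Theorem A(1). Taking $\Phi$ to be a submanifold chart for $\mathcal M_n\subset\mathcal M$, Lemma 4.1 shows that $\mathcal M$ is locally the stratified product of $\mathcal M_n$ and a normal slice.

### Identifying the slice

By a slice we mean a smooth germ $(\mathbb R^N,0)\to(\mathcal A,J)$ transverse to $\mathcal A_n$.

Two slices at $J$ have the same normal derivative after a linear change of variable. Linear interpolation in a chart then joins them through slices. By Lemma 4.1 with $\mathbb E=\mathbb R$, their stratified germs are homeomorphic. Applied to a chart of $\mathcal A$, the same lemma shows that this germ is locally constant along $\mathcal A_n$.

An oriented $S^2$-bundle with a section is classified by the square of the section. So we can identify $(X,\pi_J,C)$ smoothly with the bundle of lines $\mathbb P(L\oplus\mathcal O)$ and its section $\mathbb P(\mathcal O)$. By Lemma 2.2, $J$ is joined within $\mathcal A_n$ to the complex structure of this surface. It remains to compute one slice there. This is the classical computation of Lange and Narasimhan [LN].

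Choose Dolbeault representatives $\alpha_x\in\Omega^{0,1}(L)$ depending linearly on $x\in H$. The operators $\left(\begin{smallmatrix}\bar\partial_L&\alpha_x\\0&\bar\partial\end{smallmatrix}\right)$ define extensions
$$0\to L\to E_x\to\mathcal O\to0 .$$
At $x=0$ the normal operator is $\bar\partial_L$, and the normal component of the variation in direction $x$ is a fixed nonzero multiple of $\alpha_x$. Hence $x\mapsto\mathbb P(E_x)$ is a slice.

The section given by a line subbundle $\Lambda\subset E_x$ has square $-n-2\deg\Lambda$. If this is negative, then $\Lambda\ne L$, so $\Lambda$ maps isomorphically onto a subsheaf $\mathcal O(-\mathfrak d)\subset\mathcal O$. Such a subsheaf lifts to $E_x$ exactly when $x$ maps to zero in $H^1(L(\mathfrak d))$. Therefore, for $2d<n$,
$$n(\mathbb P(E_x))\ge n-2d\iff x\in V_d.$$
The $V_d$ are cones, so a small ball in $H$ is stratified homeomorphic to $H$. This proves Theorem A. $\square$

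## 5. Proof of Theorem B

Inflation requires embedded curves of small slope, and these are not known to exist for every $J$. We use Sullivan's duality [S] instead, which lets us work with arbitrary singular curves.

### The taming cone

Let $n=n(J)$. A taming class has positive square and is positive on the negative section. So $\mu>n/2$ is necessary.

Suppose that $\mu>n/2$ but that no closed form in $B+\mu F$ tames $J$. Fix a Hermitian metric, and regard 2-forms as functions on the compact bundle of unit bivectors $u\wedge Ju$. Hahn–Banach separates the forms in our class from the open cone of positive continuous functions. This gives a probability measure $m$ such that
$$T(\alpha)=\int\alpha\,dm$$
vanishes on exact forms and is nonpositive on $B+\mu F$.

Write $[T]=xB+yF$. Then
$$y+\mu x\le0,\qquad x\ge0,\qquad(x,y)\ne(0,0).\tag{8}$$
The last two statements follow by evaluating $T$ on $\pi_J^*\beta$ and on a taming form. We shall prove
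$$y+\tfrac n2x\ge0,\tag{9}$$
which contradicts (8).

Let $\bar m$ be the projection of $m$ to $X$. It has no atoms. To see this, let $\lambda$ be a local primitive of a taming form $\omega$, vanishing at a point $p$, and let $\chi_\varepsilon$ be a cutoff at scale $\varepsilon$ about $p$. The forms $d(\chi_\varepsilon\lambda)$ are uniformly bounded. They tend to $\omega$ at $p$ and to zero elsewhere. Since $T$ annihilates them, dominated convergence gives $\bar m(\{p\})=0$.

Distinct irreducible curves meet in finite sets. So only countably many of them have positive $\bar m$-measure. Call these *charged*.

**Lemma 5.1.** If an irreducible $J$-curve $Z$ is not charged, then $[T]\cdot Z\ge0$.

*Proof.* Choose finitely many vector fields $\xi_a$ spanning $TX$, and let $\phi_t$ be the time-one flow of $\sum t_a\xi_a$. Average the currents $(\phi_t)_*[Z]$ against a smooth probability density in $t$, rescaled to have support in $|t|\le\varepsilon$. Each map $t\mapsto\phi_t(z)$ is a submersion near $0$. So the average is a smooth closed form $\tau_\varepsilon$ of class $[Z]$, supported within $c\varepsilon$ of $Z$.

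At a point $p$, the form $\tau_\varepsilon$ is dual, via the volume form, to an integral of unit simple bivectors $\zeta$, each within $O(\varepsilon)$ of a positive complex line. By monotonicity, the total weight is at most
$$c\varepsilon^{-4}\operatorname{Area}(Z\cap B_{c\varepsilon}(p))\le c\varepsilon^{-2}.$$

For a unit simple bivector, $|\zeta^+|^2=|\zeta^-|^2=\frac12$. All bivectors $\zeta'=u\wedge Ju$ with $|u|=1$ at $p$ have the same self-dual part. Hence
$$*(\zeta\wedge\zeta')=\langle\zeta^+,\zeta'^+\rangle-\langle\zeta^-,\zeta'^-\rangle\ge-\tfrac12|\zeta^+-\zeta'^+|^2\ge-c\varepsilon^2 .$$
(The same pointwise algebra underlies the regularized pairings in [O].)

Thus $\tau_\varepsilon(\zeta')\ge-c$, uniformly in $\varepsilon$. It follows that
$$[T]\cdot Z=T(\tau_\varepsilon)\ge-c\,\bar m\{\operatorname{dist}(\cdot,Z)\le c\varepsilon\}\longrightarrow0.\qquad\square$$

**Lemma 5.2.** For every integer $a_0\ge1$ there is a positive integral combination $R$ of uncharged curves with $R\cdot F\ge a_0$ and $0\le R\cdot S_n\le g$.

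*Proof.* Take an even integer $r\ge(g+1)a_0$, and let $A=r(B+\frac n2F)+gF$. Then
$$\kappa:=\tfrac12(A^2-K\cdot A)=\tfrac12nr(r+1)+r+g.$$

We use two standard results, in the form recalled in [Z, §2.4]. First, by Taubes [T] and Gromov compactness, if $SW(A)\neq0$, then for every tamed $J$ and any $\kappa$ points there is an effective $J$-holomorphic cycle of class $A$ through those points. Second, the wall-crossing formula [LL] gives
$$|SW(A)-SW(K-A)|=(1+A\cdot F)^g.$$
The class $K-A$ is not effective, since $(K-A)\cdot F<0$. So its invariant vanishes, and $SW(A)\ne0$.

Define a nonincreasing function on $\{0,\dots,r\}$ by
$$\varphi(a)=\begin{cases}(r-a)n+g+1,&a<a_0,\\(r-a)n,&a\ge a_0.\end{cases}$$
Choose distinct uncharged fibres $F_1,\dots,F_{\varphi(0)}$. On $F_j$ mark $\#\{a:\varphi(a)\ge j\}$ points, avoiding all charged curves and the negative section. For each $a$, exactly $\varphi(a)$ fibres then carry more than $a$ marked points. The total number of points is
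$$\sum_a\varphi(a)=\tfrac12nr(r+1)+(g+1)a_0\le\kappa .$$

Let $\Theta$ be an effective cycle of class $A$ through the marked points. Let $R$ be the sum, with multiplicities, of its nonfibre components that contain a marked point. These are uncharged and differ from the negative section. Put $a=R\cdot F$ and $b=R\cdot S_n\ge0$.

Let $t$ be the multiplicity of the negative section in $\Theta$, with $t=0$ if $n=0$. Intersecting with $F$ gives $t\le r-a$. A fibre with more than $a$ marked points must be a component of $\Theta$, because $R$ meets it in at most $a$ points. So $\Theta$ contains at least $\varphi(a)$ fibres. By Lemma 2.1,
$$g=A\cdot S_n\ge b+\varphi(a)-tn\ge b+\varphi(a)-(r-a)n.$$
This rules out $a<a_0$ and gives $b\le g$. $\square$

The cycle $R$ has class $a(B+\frac n2F)+bF$. By Lemma 5.1, $a(y+\frac n2x)+bx\ge0$. Hence $y+\frac n2x\ge-gx/a_0$. Letting $a_0\to\infty$ proves (9), and with it part (1).

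### Homotopy types

We use the framework of [K, M2]. Let $\mathcal A^\circ\subset\mathcal A$ be the component consisting of structures whose fibration is isotopic to $\pi$. Let $\mathcal D\subset\operatorname{Diff}_0(X)$ be the subgroup taking fibres of $\pi$ to fibres. The map
$$\mathcal A^\circ\to\operatorname{Diff}_0(X)/\mathcal D\tag{10}$$
recording the fibration is a locally trivial bundle with fibre $\mathcal A^\pi$. Its local trivializations come from diffeomorphisms, so they preserve strata.

We also use general position. Removing a closed, locally finite union of submanifolds of codimension at least $c$ does not change $\pi_i$ for $i\le c-2$.

Let $\mathcal S_\mu=\operatorname{Diff}_0(X)/G_\mu$ be the space of forms isotopic to $\omega_\mu$, and put $\nu=\nu(\mu)$. The complement of $\mathcal A^\circ_{<\nu}$ in $\mathcal A^\circ$ has codimension $2(\nu+g-1)\ge2$. So $\mathcal A^\circ_{<\nu}$ is connected.

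By part (1), each $J\in\mathcal A^\circ_{<\nu}$ is tamed by a nonempty convex set of forms of class $B+\mu F$. By Moser's theorem these lie in one isotopy class. That class is locally constant in $J$, so it is always $\mathcal S_\mu$. Conversely, a structure tamed by a form in $\mathcal S_\mu$ lies in $\mathcal A^\circ_{<\nu}$.

Let $\mathcal X_\mu=\{(\omega,J):\omega\in\mathcal S_\mu\text{ tames }J\}$. We obtain $\operatorname{Diff}_0(X)$-equivariant weak equivalences
$$\mathcal S_\mu\longleftarrow\mathcal X_\mu\longrightarrow\mathcal A^\circ_{<\nu}.\tag{11}$$
The left map is a bundle with contractible fibre $\mathcal T_\mu$. The right map has convex fibres and local sections. By a partition of unity, it is a homotopy equivalence over every subset of its target.

Consequently
$$BG_\mu\simeq\mathcal A^\circ_{<\nu}/\!/\operatorname{Diff}_0(X)\simeq\mathcal A^\pi_{<\nu}/\!/\mathcal D.\tag{12}$$
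Likewise, for $n<\nu$, the stratum $(\mathcal T_\mu)_n$ is weakly equivalent to the homotopy fibre of $\mathcal A^\circ_n\hookrightarrow\mathcal A^\circ_{<\nu}$. This proves (2).

If $\nu+g-1\ge2$, then $\mathcal A^\pi_{<\nu}$ is simply connected, by Lemma 2.2 and general position. In that case (12) gives $\pi_0G_\mu\cong\pi_0\mathcal D$. For the trivial bundle, $\mathcal D$ is connected [M2, §2.1]. This proves (3). $\square$

## 6. Proof of Theorem C

The strategy of comparing strata and their normal bundles comes from [AGK].

An integrable $J\in\mathcal A^\pi$ makes $X$ a holomorphic $\mathbb P^1$-bundle over $\Sigma$, for some complex structure on $\Sigma$. Let $\mathcal P$ be the space of those $J$ that induce the standard complex structure on every fibre of $\mathbb P(E)$. It is an affine bundle with fibre $\mathcal C$ over the contractible space of complex structures on $\Sigma$. So $\mathcal P$ and $\mathcal C$ are contractible Fréchet manifolds.

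**Lemma 6.1.** Let $\mathcal Q$ be $\mathcal C$ or $\mathcal P$. If $\nu+g-1\ge2$, then $\mathcal Q_{<\nu}\hookrightarrow\mathcal A^\pi_{<\nu}$ is a weak equivalence.

*Proof.* For $n\ge1$, both $\mathcal Q_n$ and $\mathcal A^\pi_n$ map to the space of smooth sections of class $S_n$. These maps are $\mathcal G$-equivariant. Nearby sections are related by small fibrewise rotations depending continuously on the section, so both maps are locally trivial.

Their fibres are contractible. For $\mathcal A^\pi$ this is Lemma 2.2. For $\mathcal Q$ it holds because the holomorphic structures preserving a given smooth line subbundle $\Lambda$ form a nonempty affine space, for each complex structure on $\Sigma$. So $\mathcal Q_n\to\mathcal A^\pi_n$ is a weak equivalence.

Also, $\mathcal Q$ is transverse to $\mathcal A^\pi_n$. Indeed, variations of the Dolbeault operator realize every normal component in $\Omega^{0,1}(\operatorname{Hom}(\Lambda,E/\Lambda))$. Naturality of the Thom isomorphism now gives, over any field,
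$$H_*(\mathcal Q_{\le n},\mathcal Q_{<n})\cong H_*(\mathcal A^\pi_{\le n},\mathcal A^\pi_{<n}).$$
Only local product charts are needed for this: one can use the Thom isomorphism for cohomology with supports and dualize.

By induction and passage to the union of these open sets,
$$H_*(\mathcal Q,\mathcal Q_{<\nu})\cong H_*(\mathcal A^\pi,\mathcal A^\pi_{<\nu}).$$
Both $\mathcal Q$ and $\mathcal A^\pi$ are contractible. So the inclusion in the lemma is a homology isomorphism over every field, and hence over $\mathbb Z$. Its source and target are simply connected, since the strata removed have codimension at least four. Whitehead's theorem applies. $\square$

**Proof of (1).** Let $\mathcal I^\pi$ and $\mathcal I^\circ$ be the integrable elements of $\mathcal A^\pi$ and $\mathcal A^\circ$. Restriction to the fibres maps $\mathcal I^\pi_{<\nu}$ to the contractible space of fibrewise complex structures. By uniformization with parameters [EE], vertical diffeomorphisms act transitively on that space, with local sections. So this map is a bundle with fibre $\mathcal P_{<\nu}$.

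By Lemma 6.1, $\mathcal I^\pi_{<\nu}\to\mathcal A^\pi_{<\nu}$ is therefore a weak equivalence. By (10), so is $\mathcal I^\circ_{<\nu}\to\mathcal A^\circ_{<\nu}$.

Let $\mathcal Y_\mu\subset\mathcal X_\mu$ be the space of Kähler pairs. Its fibre over $J\in\mathcal I^\circ_{<\nu}$ is the convex set of all Kähler forms of class $B+\mu F$. This set is nonempty by Lemma 2.1 and the Nakai criterion [Bd]: on a Kähler surface, a real $(1,1)$-class in the positive cone that is positive on all curves is Kähler.

The projection $\mathcal Y_\mu\to\mathcal I^\circ_{<\nu}$ also has local sections. Given a Kähler pair $(\omega,J_0)$ and an integrable $J$ near $J_0$, use $H^{0,2}=0$ to define
$$\gamma_J=\bar\partial_J^*(\bar\partial_J\bar\partial_J^*)^{-1}\omega_J^{0,2}.$$
Then $\omega-d(\gamma_J+\bar\gamma_J)$ is a $J$-Kähler form depending continuously on $J$. So the projection is a homotopy equivalence.

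By (11), $\mathcal Y_\mu\to\mathcal S_\mu$ is now a weak equivalence. By Moser's theorem it is a bundle with fibre $\mathcal I_\mu$. Hence $\mathcal I_\mu$ is weakly contractible.

**Proof of (2).** Since $\mathcal A^\pi_{<\nu}$ is simply connected, taking universal covers in (12) gives
$$B\operatorname{Symp}_0(X,\omega_\mu)\simeq\mathcal A^\pi_{<\nu}/\!/\mathcal D_0,$$
where $\mathcal D_0$ is the identity component of $\mathcal D$.

The group $\Gamma(SL(E))$ is connected because $SL_2(\mathbb C)$ is 2-connected. So $\mathcal G$ is the identity component of $\Gamma(PGL(E))$. For $g\ge2$, the group $\operatorname{Diff}_0(\Sigma)$ is contractible [EE]. By Smale's theorem, $PGL_2(\mathbb C)\to\operatorname{Diff}^+(S^2)$ is a homotopy equivalence. Hence $\mathcal G\to\mathcal D_0$ is a weak equivalence. Lemma 6.1 now gives
$$\mathcal C_{<2\mu}/\!/\mathcal G\simeq\mathcal A^\pi_{<\nu}/\!/\mathcal D_0 .$$

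**Proof of (3).** Here $\deg E$ is odd and $\mathcal C_{<2\mu}$ is the stable locus. It is a principal $\mathcal G$-bundle over the moduli space of stable bundles with the given determinant [AB]. So the homotopy quotient is weakly equivalent to that moduli space. $\square$
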